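\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}
\parskip=8pt

\begin{center}
{\Large\bf The Riemann zeta function is a recursive fractal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\narrower\narrower
\noindent{\bf Abstract} -- Woon deduced from Voronin's theorem that $\zeta$ contains copies of itself at every magnification, each at its own height. We prove, unconditionally, that copies occur at all magnifications about one and the same point. For large $\lambda$, almost every unit interval of the critical line at height $T$ contains points about which $\zeta$ reproduces a given zero-free function at every scale $\lambda^{-k}$ from $(\log T)^{-o(1)}$ down to $(\log T)^{-1+o(1)}$. In this range these points have box-counting dimension $1-\kappa$, where $\kappa=(\log\log\lambda+O(1))/\log\lambda$ is an exponent of a Gaussian process. We find the exact depth of the recursion, and show that every word of length $c\log\log T$ can be read by zooming in on some point of the interval.

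\noindent{\bf Keywords}: Riemann zeta function, universality, self-similarity, box dimension, slow points\par}

\bigskip

The starting point is Voronin's theorem \cite{Vo}, in the form given to it by Bagchi \cite{Ba}.

\noindent{\bf Theorem}\quad Let $K_0$ be a compact subset of $1/2<\re s<1$ with connected complement. Let $f$ be continuous and zero-free on $K_0$ and analytic in its interior. For each $\eps>0$, the set of $\tau>0$ with $\max_{K_0}|\zeta(s+i\tau)-f(s)|<\eps$ has positive lower density.

Woon \cite{Wo} took for $f$ a rescaled piece of $\zeta$ and concluded that $\zeta$ is a fractal, and also a library of drawings and texts. Each of his copies needs a new shift, and he remarked that this self-similarity is not recursive and gives no fractal dimension. Later refinements, such as the effective theorem of \cite{LLR} and the atlas of plane curves in \cite{SS}, also work at a fixed distance from the critical line. On the line itself universality fails \cite{An}. Christ \cite{Ch} studied shifts combined with one zooming factor for each height. Near the line, $\log\zeta$ resembles a log-correlated Gaussian field \cite{SW}. This has led to the maximum and moments of $|\zeta|$ on a typical unit interval \cite{Na,ABBRS,AOR}, and to the multifractal spectrum of the random Euler product \cite{DGS}. Those results measure the size of the function, whereas we prescribe its shape at about $\log\log T$ scales at once.

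We prove three theorems. The first gives recursive self-similarity and its dimension, the second the depth of the recursion, and the third a library in almost every unit interval.

Fix a nonempty compact set $K\subset\{\re z>0\}$ with connected complement, and put $r_1=\min_K|z|$ and $r_2=\max_K|z|$. Let $A(K)$ be the space of functions continuous on $K$ and analytic in its interior, with the maximum norm $\|\cdot\|$. Fix $\eps>0$ and a ratio $\lambda>r_2/r_1$. For $g\in A(K)$, say that $\zeta$ {\em shows $g$ at $(t,k)$} if
\[
\max_{z\in K}\bigl|\log\zeta(\tfrac12+it+\lambda^{-k}z)-g(z)\bigr|\le\eps .
\]
Here $\log\zeta$ is continued horizontally from the right and is required to be defined at these points. The magnified $\zeta$ then equals $f=e^g$ up to a relative error $e^\eps-1$.

Write $L=\log\log T$. {\em Almost all $\tau$} means all $\tau\in[T,2T]$ outside a set of measure $o(T)$. For $0<\alpha<\beta<1$ put
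\[
a=\lfloor\alpha L/\log\lambda\rfloor,\qquad b=\lfloor\beta L/\log\lambda\rfloor .
\]
Thus $a<k\le b$ means $(\log T)^{-\beta}\le\lambda^{-k}<(\log T)^{-\alpha}$. Let
\[
\mathcal S=\{t\in[\tau,\tau+1]:\ \zeta\text{ shows $g$ at $(t,k)$ for every }a<k\le b\},
\]
and let $\mathcal N(\delta)$ be the least number of intervals of length $\delta$ that cover $\mathcal S$.

\begin{theorem}
There is a number $\kappa=\kappa(K,g,\eps,\lambda)\in(0,\infty)$ with the following properties. Put $\omega(x)=x-\kappa\max(x-\alpha,0)$.
\begin{enumerate}
\item[(i)] If $\omega(\beta)<0$, then $\mathcal S$ is empty for almost all $\tau$.
\item[(ii)] If $\omega(\beta)>0$, then for almost all $\tau$, uniformly for $0\le x\le\beta$,
\[
\meas\mathcal S=(\log T)^{-\kappa(\beta-\alpha)+o(1)},\qquad
\mathcal N\bigl((\log T)^{-x}\bigr)=(\log T)^{\min(\omega(x),\omega(\beta))+o(1)} .
\]
\item[(iii)] As $\lambda\to\infty$, $\kappa=(\log\log\lambda+O(1))/\log\lambda$. In particular $\kappa<1$ for large $\lambda$.
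\item[(iv)] If $\kappa<1$, and $\alpha\to0$ and $\beta\to1$ slowly enough with $T$, then for almost all $\tau$
\[
\mathcal N(\delta)=\delta^{-(1-\kappa)}(\log T)^{o(1)}\qquad\text{uniformly for }1/\log T\le\delta\le1 .
\]
\end{enumerate}
\end{theorem}

\noindent{\bf Proof}\\
\indent Lemmas 1 and 2 define $\kappa$. Lemmas 3 and 4 compare $\zeta$ with a Gaussian field. Lemmas 5 to 7 prepare a second moment argument. Implied constants may depend on all the fixed data unless we say otherwise.

We use four facts about a centred Gaussian measure $\mathfrak m$ on a separable Banach space and closed symmetric convex sets $B,B'$. The first three are in \cite{Bo} and the last is Royen's theorem \cite{Ro}.
\begin{itemize}\itemsep=0pt
\item[(G1)] $\mathfrak m$ is log-concave, and balls about $0$ have positive measure.
\item[(G2)] $\mathfrak m(B+x)\le\mathfrak m(B)$ for every $x$.
\item[(G3)] $\mathfrak m(B+x)\ge e^{-|x|^2/2}\,\mathfrak m(B)$, where $|x|$ is the Cameron--Martin norm.
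\item[(G4)] $\mathfrak m(B\cap B')\ge\mathfrak m(B)\,\mathfrak m(B')$.
\end{itemize}
Also, if a random analytic function satisfies $\E|F(z)|^{2k}\le(k\sigma^2)^k$ on a disc, then subharmonicity and Markov's inequality give
\begin{equation}\label{sup}
\Pp\bigl(\max|F|>e\sigma\sqrt k\ \text{ on the concentric disc of half the radius}\bigr)\le4e^{-2k}.
\end{equation}

Fix $z_0\in K$ and a closed sector $\Sigma=\{|\arg z|\le\vartheta\}\supset K$ with $0<\vartheta<\pi/2$. Let $W$ be complex white noise on $(0,\infty)$, with $\E|\int\phi\,dW|^2=\int|\phi|^2du/u$. For $\re z>0$ put
\[
G(z)=\int_0^\infty(e^{-zu}-1_{u\le1})\,dW(u),\qquad G_V(z)=\int_V^\infty e^{-zu}\,dW(u).
\]
Modulo additive constants, the law of $G$ is invariant under dilations. The law of $G_V$ is invariant under vertical translations. For a finite family $F=(F_k)$ of functions on $K$ write
\[
|F|=\max_k\|F_k\|,\qquad [F]=\inf_{c\in\mathbb C}\max_k\|F_k-c\| .
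\]
For a {\em word} $w=(g_1,\dots,g_n)\in A(K)^n$ define
\[
q_w(\eps)=\Pp\Bigl(\bigl[(G(\lambda^{-k}\,\cdot)-g_k)_{1\le k\le n}\bigr]\le\eps\Bigr).
\]
Write $q_n$ for $q_{(g,\dots,g)}$, and put $q_0=1$.

\begin{lemma}
Let $\mathcal A\subset A(K)$ be finite and let $\lambda_1>r_2/r_1$. There is $C=C(K,\mathcal A,\eps,\lambda_1)$ such that
\[
q_w(\eps)\ge\bigl(C(1+\log\lambda)\bigr)^{-n}\qquad(\lambda\ge\lambda_1,\ w\in\mathcal A^n).
\]
If $\lambda$ is large in terms of $K$, then $q_w(\eps)\le(8\eps^2/\log\lambda)^{n-1}$.
\end{lemma}

\noindent{\em Proof.} Constants in this proof do not depend on $\lambda$. The increments $\Delta_k=G(\lambda^{-k-1}z_0)-G(\lambda^{-k}z_0)$ have variance $\log\lambda+O(1)$. Since $\E\,G'(z)\overline{G'(z')}=(z+\bar z')^{-2}$,
\[
\sum_{j\ne k}|\E\Delta_k\overline{\Delta_j}|\ll\int_1^\lambda\int_{(0,1)\cup(\lambda,\infty)}\frac{dy\,dx}{(x+y)^2}\le2\log2 .
\]
So for large $\lambda$ the covariance matrix of $(\Delta_k)_{k<n}$ has all its eigenvalues at least $\frac12\log\lambda$. The event defining $q_w$ confines each $\Delta_k$ to a disc of radius $2\eps$. Bounding the Gaussian density by its maximum gives the upper bound.

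For the lower bound, first take $w=0$. Round each $B_k=G(\lambda^{-k}z_0)-G(\lambda^{-1}z_0)$ to the nearest point of $\frac\eps4\mathbb Z[i]$. Successive differences of the rounded sequence have second moment $O(1+\log\lambda)$, and hence Shannon entropy at most $\log(C(1+\log\lambda))$. Therefore some rounded sequence has probability at least $(C(1+\log\lambda))^{-n}$. By (G2), so does the event $\max_k|B_k|\le\eps/4$. By (G4) and dilation invariance,
\begin{equation}\label{centred}
q_{(0,\dots,0)}(\eps/2)\ge\bigl(C(1+\log\lambda)\bigr)^{-n}\;\Pp\bigl(\|G-G(z_0)\|\le\eps/4\bigr)^n .
\end{equation}

Next we shift the field. By Mergelyan's theorem we may replace each $g\in\mathcal A$ by a polynomial within $\eps/4$ of it. Consider the parts of $\Sigma\cup\{\infty\}$ on which
\[
|z|\le r_2/\lambda_1,\qquad r_1\le|z|\le r_2,\qquad |z|\ge\lambda_1r_1 .
\]
They are disjoint, and their union has connected complement. For any $\eta>0$, Runge's theorem gives a polynomial $R$ in $(1+z)^{-1}$ that is within $\eta$ of $g(z)(1+z)^2/z$ on the second part and within $\eta$ of $0$ on the other two. Put $\phi_g=z(1+z)^{-2}R$. Then
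\[
\|\phi_g-g\|\le\eta,\qquad \|\phi_g(\lambda^j\,\cdot)\|\ll\eta\lambda_1^{-|j|}\quad(j\ne0).
\]
For small $\eta$, the function $\Phi(z)=\sum_{k\le n}\phi_{g_k}(\lambda^kz)$ therefore satisfies $\|\Phi(\lambda^{-k}\,\cdot)-g_k\|\le\eps/4$ for all $k\le n$.

We have $\phi_g(z)=\int_0^\infty e^{-zu}\psi_g(u)\,du/u$, where $\psi_g$ is $ue^{-u}$ times a polynomial. Thus $\Phi$ corresponds to shifting the noise by $\Psi(u)=\sum_k\psi_{g_k}(\lambda^{-k}u)$. Since $\psi_g(u)\ll\min(u,1/u)$,
\[
\int|\Psi|^2\,\frac{du}u\le\sup|\Psi|\int|\Psi|\,\frac{du}u\ll n .
\]
Now (G3) and (\ref{centred}) give the lower bound. \eop

By (G1), $\log q_w$ is a concave function of $\eps$. By Lemma 1 it lies between $-O(n)$ and $0$ at each fixed $\eps>0$. Hence {\em $\log q_w$ is $O(n)$-Lipschitz on compact subsets of $(0,\infty)$.}

\begin{lemma}
The limit
\[
\kappa=-\lim_{n\to\infty}\frac{\log q_n(\eps)}{n\log\lambda}
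\]
exists, lies in $(0,\infty)$, is continuous in $\eps$, and satisfies {\rm(iii)}.
\end{lemma}

\noindent{\em Proof.} Let $N=n+\ell+n'$ be large, with $\ell\ge\sqrt N$. Split the noise at $u_0=\lambda^{n+\ell/2}$. For $k\le n$, the part $u>u_0$ contributes variance $O(\lambda^{-\ell})$ to $G(\lambda^{-k}z)$. For $k>n+\ell$, the part $u\le u_0$ contributes a random constant plus a term of variance $O(\lambda^{-\ell})$. By (\ref{sup}), all these errors are at most $N^{-2}$ on $K$, except with probability $O(Ne^{-N^2})$. The two parts of the noise are independent, so
\[
q_N(\eps)\le q_n(\eps+2N^{-2})\,q_{n'}(\eps+2N^{-2})+O(Ne^{-N^2}).
\]
By Lemma 1 and the Lipschitz bound, $q_N\le Cq_nq_{n'}$. Enlarging $C$ covers small $N$ as well.

For $n\ge200$ put $y_n=\log(Cq_{\lfloor n-10\sqrt n\rfloor})$. If $n/2\le n'\le2n$, then $\sqrt n+\sqrt{n'}\ge1.39\sqrt{n+n'}$, and hence $y_{n+n'}\le y_n+y_{n'}$. As in \cite{dBE}, repeated halving gives $y_{jn}\le jy_n$ for all $j$. Since $y_n$ is nonincreasing, $\limsup y_N/N\le y_n/n$ for every $n$, so $y_n/n$ converges. The index $\lfloor n-10\sqrt n\rfloor$ takes every large integer value. Thus $\kappa$ exists.

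Continuity follows from the Lipschitz bound. Finiteness and (iii) follow from Lemma 1. Finally, keeping only every $j$th scale shows that $\kappa(\lambda)\ge\kappa(\lambda^j)$, which is positive for large $j$. \eop

In particular, uniformly for $0\le j\ll L$,
\begin{equation}\label{qj}
q_j(\eps+o(1))=\lambda^{-\kappa j}e^{o(L)} .
\end{equation}

We turn to $\zeta$. From now on $\tau$ is uniform on $[T,2T]$. A probability is {\em negligible} if it is $O(e^{-AL})$ for every $A$. All such bounds below are uniform in the points and words involved, so they may be summed over $e^{O(L)}$ events. Put
\[
\log X=(\log T)^{(1+\beta)/2},\qquad
D(z)=\sum_{2\le m\le X^2}\frac{\Lambda(m)\,e^{-m/X}}{m^{1/2+i\tau+z}\log m}.
\]
For $2\le V\le e^{\beta L}$ write $D=D_{\le V}+D_{>V}$, according as $m$ is a power of a prime with $\log p\le V$ or with $\log p>V$.

Let $\theta(m)$ be completely multiplicative, with the $\theta(p)$ independent and uniform on the unit circle. For $P=\sum_{m\le X^2}c_mm^{-i\tau}$ supported on prime powers, put $P^\theta=\sum c_m\theta(m)$. Let
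\[
M=\Bigl\lfloor\frac{\log T}{16\log X}\Bigr\rfloor\asymp e^{(1-\beta)L/2}.
\]
The mean value theorem for Dirichlet polynomials and Hoeffding's inequality give, for $k\le M$,
\begin{equation}\label{mom}
\E|P|^{2k}\ll\E|P^\theta|^{2k}\le(Ck\sigma^2)^k,\qquad\sigma^2=\sum_p\Bigl(\sum_j|c_{p^j}|\Bigr)^2 .
\end{equation}

\begin{lemma}
Fix $c_0,C_0>0$. Outside an event of negligible probability, for all $z$ with $|z|\le C_0$ and $\re z\ge c_0e^{-\beta L}$,
\[
\log\zeta(\tfrac12+i\tau+z)=D(z)+o(1),\qquad D'(z),\ D'_{>V}(z),\ G_V'(z)\ll L/\re z ,
\]
and $D'_{\le V}(z)\ll LV$ for all $z$ with $|z|\le C_0$ and $\re z\ge0$.
\end{lemma}

\noindent{\em Proof.} Let $\delta=c_0e^{-\beta L}$. Selberg's density theorem \cite[Theorem 9.19(C)]{Ti} says that $N(\sigma,T)\ll T^{1-(\sigma-1/2)/4}\log T$, uniformly for $1/2\le\sigma\le1$. So, except with probability $O(T^{-\delta/16}\log^2T)$, there is no zero with real part above $\frac12+\frac\delta4$ and ordinate within $2\log T$ of $\tau$. This probability is negligible.

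Off this event, the partial fraction formula for $\zeta'/\zeta$ \cite[Theorem 9.6(A)]{Ti} gives $\log\zeta(s)\ll\delta^{-1}\log T$ for $\re s\ge\frac12+\frac\delta2$ and $|\im s-\tau|\le\frac32\log T$. For $s=\frac12+i\tau+z$ we have
\[
\sum_{m\ge2}\frac{\Lambda(m)e^{-m/X}}{m^s\log m}=\frac1{2\pi i}\int_{\re v=1}\log\zeta(s+v)\,\Gamma(v)X^v\,dv .
\]
Move the segment $|\im v|\le\log T$ to $\re v=-\delta/2$. The residue at $0$ is $\log\zeta(s)$. The remaining integrals are $O\bigl((X^{-\delta/2}+X/T)\log^4T\bigr)=o(1)$. The terms $m>X^2$ also contribute $o(1)$.

For the derivatives, use
\[
\sum_p\frac{(\log p)^2}{p^{1+2x}}\ll x^{-2}\quad(0<x\ll1),\qquad\sum_{\log p\le V}\frac{(\log p)^2}p\ll V^2,\qquad\E|G_V'(z)|^2\ll(\re z)^{-2}.
\]
Apply (\ref{mom}) and (\ref{sup}) with $k=\lceil L^2\rceil$ on $e^{O(L)}$ discs. Their radii are comparable to $\re z$ for the first three functions and to $1/V$ for the last. \eop

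Fix $0<\gamma\le\gamma_0=\min(\alpha/10,(1-\beta)/4)$ and put
\[
\nu=e^{-\gamma L/10},\qquad U=e^{2\gamma L}=\nu^{-20}.
\]
For $U\le V\le e^{\beta L}$ and $h\in[0,1]$ define
\begin{align*}
Y(h)&=D_{\le V}(ih), & H(h)&=\bigl(D_{>V}(ih+\lambda^{-k}\,\cdot)\bigr)_{a<k\le b},\\
Y^*(h)&=D^\theta_{\le U}(ih)+\int_U^Ve^{-ihu}\,dW(u), & H^*(h)&=\bigl(G_V(ih+\lambda^{-k}\,\cdot)\bigr)_{a<k\le b},
\end{align*}
with $\theta$ and $W$ independent. The processes $Y^*$ and $H^*$ are then independent.

For random families $F,F^*$ of numbers and functions on $K$, write $F\approx F^*$ if
\[
\Pp(J(F)\le y)\le\Pp(J(F^*)\le y+CL\nu)+\text{negligible},
\]
and likewise with $F$ and $F^*$ exchanged. This is required uniformly for all real $y$ and all real functionals $J$ that are $1$-Lipschitz in the supremum norm.

\begin{lemma}
{\rm(a)} Uniformly for $h,h'\in[0,1]$,
\[
\bigl(Y(h),Y(h'),H(h),H(h')\bigr)\approx\bigl(Y^*(h),Y^*(h'),H^*(h),H^*(h')\bigr).
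\]
{\rm(b)} Let $F_1=H^*(h)$. Let $F_2$ be a subfamily of $H^*(h')$, possibly with one of its values subtracted throughout. If all covariances between values of $F_1$ and values of $F_2$ are $O(e^{-\gamma L})$, then $(F_1,F_2)\approx(F_1,\tilde F_2)$, where $\tilde F_2$ is an independent copy of $F_2$.
\end{lemma}

\noindent{\em Proof.} Choose a $\nu$-net of $K$ with $O(\nu^{-2})$ points, and replace each function by its value at the nearest net point. By Lemma 3 this costs $O(L\nu)$, outside a negligible event. We are left with two random vectors in $\mathbb R^d$, where $d\ll L\nu^{-2}$. By (\ref{mom}), their coordinates are at most $L^2$ in size outside a negligible event.

(a) We compare characteristic functions through moments, a familiar method in this subject (see \cite{LLR}). Let $\xi\in\mathbb R^d$ with $|\xi|\le\nu^{-4}$. The inner product of $\xi$ with the first vector is $\re P$, where $P$ has coefficients $c_m\ll\nu^{-6}m^{-1/2}$. For $j\le2M$, integrating the off-diagonal terms gives
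\[
\E(\re P)^j-\E(\re P^\theta)^j\ll X^{4j}/T\le T^{-1/2}.
\]
By Taylor's formula and (\ref{mom}),
\[
\E e^{i\re P}-\E e^{i\re P^\theta}\ll T^{-1/2}+(CL\nu^{-12}/M)^M\ll\exp(-\nu^{-4}),
\]
because $M\gg\nu^{-20}$.

The primes with $\log p\le U$ give the same independent factor in $\E e^{i\re P^\theta}$ and in the characteristic function of the second vector. For the remaining primes, the terms $p^j$ with $j\ge2$ have total $L^2$ norm $O(\nu^{-6}e^{-U/2})$. Moreover
\[
\E e^{i\re c_p\theta(p)}=e^{-|c_p|^2/4}+O(|c_p|^4),\qquad\sum_{\log p>U}|c_p|^4\ll\nu^{-24}e^{-U}.
\]
Their factor is therefore $\exp(-\frac14\sum_{\log p>U}|c_p|^2)+O(\exp(-\nu^{-4}))$.

The sum in the exponent is a quadratic form in $\xi$. Its coefficients are formed from sums $\sum_{p\le X^2}p^{-1-v}e^{-2p/X}$ with $v$ bounded. The range is either $U<\log p\le V$ with $\re v=0$, or $\log p>V$ with $\re v\gg e^{-\beta L}$. Removing the weight and the restriction $p\le X^2$ costs $O(\exp(-ce^{(1-\beta)L/2}))$, as one sees by splitting at $p=\sqrt X$. The prime number theorem then replaces each sum by $\int e^{-vu}du/u$ over the same range, with error $O(e^{-c\sqrt U})$. These integrals are the covariances in the starred family. So the two characteristic functions differ by $O(\exp(-\nu^{-4}))$ for $|\xi|\le\nu^{-4}$.

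Add to each vector $\nu$ times an independent standard Gaussian vector. This moves it by $O(L\nu)$, outside a negligible event. By Fourier inversion, the resulting densities differ by
\[
O\bigl(\nu^{-d}(\exp(-\nu^{-4})+\exp(-\nu^{-6}/4))\bigr).
\]
The integral of this over a cube of side $O(L^2)$ is negligible. This proves (a).

(b) The covariance matrices of the two Gaussian vectors differ in operator norm by $O(d\nu^{10})\le\nu^2$. Add to the first an independent Gaussian vector with covariance $\nu^2\,\mathrm{Id}$. The result has the law of the second plus an independent Gaussian vector with covariance at most $2\nu^2\,\mathrm{Id}$. Both added vectors are $O(L\nu)$ in each coordinate, outside a negligible event. \eop

From now on take
\[
V=e^{-\gamma L}\lambda^a .
\]
By Lemma 3, outside a negligible event and for all $h\in[0,1]$,
\begin{equation}\label{dec}
\bigl(\log\zeta(\tfrac12+i\tau+ih+\lambda^{-k}\,\cdot)\bigr)_{a<k\le b}=Y(h)+H(h)+o(1).
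\end{equation}
Thus the small primes act only through the constant $Y(h)$. We treat them separately, in the spirit of the multiscale second moment method \cite{Ki,ABBRS}.

\begin{lemma}
Fix $\eta>0$ and let $\mu=\meas\{h\in[0,1]:|Y(h)|\le\eta\}$. Then $\mu\ge L^{-2}$ for almost all $\tau$.
\end{lemma}

\noindent{\em Proof.} Keep $V$, and apply Lemma 4(a) with a smaller $\gamma'$ in place of $\gamma$, so that $U$ becomes $U'=e^{2\gamma'L}$. The Gaussian term of $Y^*(h)$ has variance $v=\log(V/U')$, and $\alpha L/2\le v\le L$. The other term is centred and has variance at most $2\gamma'L+O(1)$. By Jensen's inequality, the density of $Y^*(h)$ on bounded sets is at least $(1-O(\gamma')-o(1))/(\pi v)$. Hence
\[
\E\mu\ge(1-O(\gamma')-o(1))\,\eta^2/v .
\]
If $|h-h'|\ge e^{-\gamma'L}$, the Gaussian terms at $h$ and $h'$ have covariance $O(1/(U'|h-h'|))=O(1)$. The joint density of $Y^*(h)$ and $Y^*(h')$ is then at most $(1+o(1))(\pi v)^{-2}$. Hence $\E\mu^2\le(1+o(1))\eta^4/v^2$. By Chebyshev's inequality, $\Pp(\mu<\eta^2/(2v))\le O(\gamma')+o(1)$, where the implied constant depends only on $\alpha$. Let $\gamma'\to0$. \eop

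Now let $n=b-a$, and index words by $a<k\le b$, with letters in a fixed finite set $\mathcal A$. Put
\[
Q_w(\eps)=\Pp(|H^*(0)-w|\le\eps).
\]
The function $G_V(z)-G(z)$ is a random constant plus $\int_0^V(1-e^{-zu})\,dW$, and this integral has variance at most $|z|^2V^2$. So by (\ref{sup}), outside a negligible event,
\begin{equation}\label{modc}
\bigl[H^*(0)-(G(\lambda^{-k}\,\cdot))_{a<k\le b}\bigr]=o(1).
\end{equation}

\begin{lemma}
For fixed $\eps,\eta>0$ we have $Q_w(\eps+\eta)\ge e^{-o(L)}q_w(\eps)$. Also $Q_w(\eps+O(L\nu))=(1+O(L^2\nu))Q_w(\eps)$. Both estimates are uniform in $w$.
\end{lemma}

\noindent{\em Proof.} Let $V_1=e^{-\sqrt L}\lambda^a$ and $F=(G_{V_1}(\lambda^{-k}\,\cdot))_{a<k\le b}$. Outside a negligible event we have $H^*(0)=\xi+F+o(1)$, where $\xi=\int_V^{V_1}dW$ is independent of $F$ and has variance $\gamma L-\sqrt L$. The estimate (\ref{modc}) holds for $F$ as well.

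The variable $G_{V_1}(\lambda^{-a-1}z_0)$ has variance $O(\sqrt L)$, so it exceeds $L^{0.9}$ in modulus with negligible probability. Thus, with probability at least $q_w(\eps)/2$, there is a constant $c$ with $|c|\le2L^{0.9}$ and $|F-w-c|\le\eps+o(1)$. Given such an $F$, the event $|\xi+c|\le\eta/2$ has probability at least $\exp(-O(L^{0.8}))$. This proves the first claim.

It follows that $Q_w(\eps)\ge e^{-O(L)}$ for each fixed $\eps>0$. The second claim now follows from (G1), as for $q_w$. \eop

Fix $0<\eta<\eps/2$, and put $\eps'=\eps-2\eta$ and $Q=Q_w(\eps')$. Let $\chi(h)$ and $\chi_w(h)$ be the indicators of $|Y(h)|\le\eta$ and of $|H(h)-w|\le\eps'$. Put
\[
Z_w=\int_0^1\chi(h)\chi_w(h)\,dh,\qquad
I_w(\delta)=\iint_{|h-h'|\le\delta}\E\,\chi_w(h)\chi_w(h')\,dh\,dh',
\]
where $h,h'\in[0,1]$. When (\ref{dec}) holds, $\chi(h)\chi_w(h)=1$ implies that $\zeta$ shows $g_k$ at $(\tau+h,k)$ for all $a<k\le b$.

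\begin{lemma}
Let $\rho=e^{\gamma L}/V\asymp e^{-(\alpha-2\gamma)L}$. Uniformly in $w$,
\begin{equation}\label{var}
\E(Z_w-Q\mu)^2\ll L^2\nu Q^2+I_w(\rho).
\end{equation}
Let $\kappa'$ and $\omega'$ denote $\kappa$ and $\omega$ with $\eps'$ in place of $\eps$. If $w=(g,\dots,g)$, then $Q\ge\lambda^{-\kappa'n}e^{-o(L)}$, and for $0\le x\le\beta$
\begin{equation}\label{energy}
I_w(e^{-xL})\le Q^2\exp\bigl(-L\,\{\min(\omega'(x),\omega'(\beta))-\kappa'\gamma-o(1)\}\bigr).
\end{equation}
\end{lemma}

\noindent{\em Proof.} For $z,z'\in\Sigma\setminus\{0\}$, the covariance of $G_V(ih+z)$ and $G_V(ih'+z')$ is
\[
\mathcal C=\int_V^\infty e^{-vu}\,\frac{du}u,\qquad v=z+\bar z'+i(h-h'),\qquad|v|\ge|h-h'|\cos\vartheta .
\]
Integration by parts and differentiation give, respectively,
\begin{equation}\label{cov}
\mathcal C\ll\frac1{V|h-h'|},\qquad\frac{\partial\mathcal C}{\partial\bar z'}=-\frac{e^{-vV}}v\ll\frac1{|h-h'|}.
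\end{equation}

The left side of (\ref{var}) is the double integral of
\[
\E\,\chi(h)\chi(h')\,(\chi_w(h)-Q)(\chi_w(h')-Q).
\]
The pairs with $|h-h'|\le\rho$ contribute at most $I_w(\rho)+2\rho Q^2$, and $\rho\ll\nu^2$. For $|h-h'|>\rho$, the first bound in (\ref{cov}) lets us apply both parts of Lemma 4. Changing the radii by $O(L\nu)$ is harmless, by Lemma 6 and because $Y^*(h)$ has bounded density. Therefore, for $i,j\in\{0,1\}$,
\[
\E\,\chi(h)\chi(h')\chi_w(h)^i\chi_w(h')^j=Q^{i+j}\Bigl(\Pp\bigl(|Y^*(h)|\le\eta,\ |Y^*(h')|\le\eta\bigr)+O(L^2\nu)\Bigr).
\]
The four main terms cancel, and (\ref{var}) follows.

Now let $w=(g,\dots,g)$. The lower bound for $Q$ follows from Lemma 6 and the continuity of $\kappa$. Let $|h-h'|=e^{-yL}$. Let $j$ be the least integer in $[a,b]$ with $\lambda^{-j}\le e^{-\gamma L}|h-h'|$, and put $j=b$ if there is none. Then
\[
(j-a)\log\lambda\le\bigl(\max(\min(y,\beta)-\alpha,0)+\gamma\bigr)L+O(1).
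\]
Take for $F_2$ the members of $H^*(h')$ with $k>j$, with $G_V(ih'+\lambda^{-j-1}z_0)$ subtracted. (If $j=b$, this family is empty.) By the second bound in (\ref{cov}), Lemma 4(b) applies. Subtracting a constant does not change $[\,\cdot\,]$. So Lemma 4, (\ref{modc}) and (\ref{qj}) give
\[
\E\,\chi_w(h)\chi_w(h')\le q_n(\eps'+o(1))\,q_{b-j}(\eps'+o(1))+\text{negligible}\le Q^2\lambda^{\kappa'(j-a)}e^{o(L)}.
\]
Integrate over $|h-h'|\le e^{-\beta L}$ and over the $O(L)$ dyadic ranges between $e^{-\beta L}$ and $e^{-xL}$. Since $\omega'$ is concave, its minimum on $[x,\beta]$ is attained at an endpoint. This gives (\ref{energy}). \eop

We can now finish the proof, with $w=(g,\dots,g)$.

\noindent{\em Upper bounds.} Let $a<j\le b$, and take a grid of spacing $\lambda^{-j}L^{-2}$ in $[0,1]$. Suppose that the conclusions of Lemma 3 hold and that $\tau+h\in\mathcal S$. The bounds for $D'$ and $D'_{\le V}$ show that the grid point $\tilde h$ nearest to $h$ satisfies
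\[
\bigl[(H(\tilde h)_k-g)_{a<k\le j}\bigr]\le\eps+o(1).
\]
By Lemma 4(a), (\ref{modc}) and (\ref{qj}), the expected number of grid points with this property is at most $\lambda^{j-\kappa(j-a)}e^{o(L)}$. With $j=b$, this proves (i). In general, Markov's inequality gives, for each fixed $x\le\beta$ and almost all $\tau$,
\[
\mathcal N(e^{-xL})\le e^{(\omega(x)+o(1))L}.
\]
For $x\le\alpha$ this bound is trivial. The upper bounds in (ii) follow, because $\mathcal N(e^{-xL})\le\mathcal N(e^{-\beta L})$ and $\meas\mathcal S\le e^{-\beta L}\mathcal N(e^{-\beta L})$.

\noindent{\em Lower bounds.} Suppose that $\omega(\beta)>0$. Take $\eta$ and $\gamma$ so small that $\min(\alpha-2\gamma,\omega'(\beta))>\kappa'\gamma$. By Lemma 7, $\E(Z_w-Q\mu)^2\le Q^2e^{-cL}$ for some $c>0$. With Lemma 5 this gives, for almost all $\tau$,
\[
\meas\mathcal S\ge Z_w\ge\frac Q{2L^2}\ge e^{-(\kappa'(\beta-\alpha)+o(1))L}.
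\]
Applying the Cauchy--Schwarz inequality to a cover of $\mathcal S$ gives
\[
Z_w^2\le\mathcal N(\delta)\iint_{|h-h'|\le\delta}\chi_w(h)\chi_w(h')\,dh\,dh' .
\]
By (\ref{energy}) and Markov's inequality, for each fixed $x$ and almost all $\tau$,
\[
\mathcal N(e^{-xL})\ge\exp\bigl(L\{\min(\omega'(x),\omega'(\beta))-\kappa'\gamma-o(1)\}\bigr).
\]
Let $\eta,\gamma\to0$. Uniformity in $x$ follows from a finite grid of values of $x$, since $\mathcal N$ is monotone and the exponent is continuous. This proves (ii).

Part (iii) was proved in Lemma 2. If $\kappa<1$, then $\omega$ is increasing and $\omega(x)=(1-\kappa)x+O(\alpha)$. Also $\mathcal N(\delta)$ changes by a factor at most $2e^{(1-\beta)L}$ for $e^{-L}\le\delta\le e^{-\beta L}$. So (iv) follows from (ii) by a diagonal argument. \eop

\bigskip
\noindent{\bf Remarks}
\begin{enumerate}
\item For $t\in\mathcal S$ the copies lie on the disjoint sets $\frac12+it+\lambda^{-k}K$, which shrink towards one point of the critical line. The dimension in (iv) is the box-counting exponent of the set of such points, over the scales from $1$ down to the mean spacing of the zeros. This is consistent with Woon's observation that the graph of $\zeta$ is smooth.

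\item The set $\mathcal S$ has measure about $(\log T)^{-\kappa(\beta-\alpha)}$, so a limit theorem in distribution cannot detect it. This is why we need errors that are smaller than every power of $1/\log T$.

\item The idea of a dimension governed by a survival exponent comes from the slow points of Brownian motion \cite{DP}. Khoshnevisan and Lee \cite{KL} have a version for the stochastic heat equation. We have no closed formula for $\kappa$, and we do not decide the borderline case $\omega(\beta)=0$.
\end{enumerate}

\bigskip

How deep can the recursion go if we allow all scales, including those below $1/\log T$? Let $\mathcal D(\tau)$ be the largest number of consecutive positive integers $k$ for which $\zeta$ shows $g$ at $(t,k)$, with one and the same $t\in[\tau,\tau+1]$. We exclude nearly constant pictures, since an analytic function looks constant at all small scales.

\begin{theorem}
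Suppose that $K$ is infinite and that $\max_K\re g-\min_K\re g>2\eps$. Then, for almost all $\tau$,
\[
\mathcal D(\tau)=(1+o(1))\,\frac{\log\log T}{\max(1,\kappa)\log\lambda}.
\]
\end{theorem}

\noindent{\bf Proof}\\
\indent For the lower bound use Theorem 1(ii), with $\beta$ close to $1$ and $\beta-\alpha$ slightly less than $\beta/\max(1,\kappa)$.

For the upper bound, measure a run of consecutive indices by the interval of values of $x=k(\log\lambda)/L$. Fix a small $\eta>0$. Apply Theorem 1(i) to the finitely many pairs $\alpha,\beta\in\eta\mathbb Z\cap(0,1)$ with $\beta-\alpha>1/\kappa$. For almost all $\tau$, the part of any run with $x\le1+\eta$ then has length at most $\min(1,1/\kappa)+O(\eta)$. It remains to show that the part with $x>1+\eta$ contains only $O(1)$ indices.

The mean square of $\zeta(\sigma+it)$ is $O(\log T)$ for $|\sigma-\frac12|\le2/\log T$, by \cite[Theorem 7.2(A)]{Ti} and the functional equation. By subharmonicity and Markov's inequality, for almost all $\tau$ we have $|\zeta(s)|\le\log^2T$ whenever $|\re s-\frac12|\le1/\log T$ and $|\im s-\tau|\le2$.

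Suppose that $\zeta$ shows $g$ at $(t,k)$ and at $(t,k+\ell)$, where $\ell\ge1$ and $\lambda^{-k}\le(\log T)^{-1-\eta}$. Put $F(z)=\zeta(\frac12+it+\lambda^{-k}z)$. Let $R$ be its Taylor polynomial at $0$ of degree $\lceil3/\eta\rceil$. By Cauchy's estimates, $F=R+o(1)$ on $|z|\le r_2$. Now $|F|\le e^{\|g\|+\eps}$ on $K$ and $K$ is infinite, so the coefficients of $R$ are bounded. Hence
\[
F(\lambda^{-\ell}z)=R(0)+O(\lambda^{-\ell})+o(1)\qquad(z\in K).
\]
But $|F(\lambda^{-\ell}z)|$ varies on $K$ by at least $e^{\max\re g-\eps}-e^{\min\re g+\eps}>0$. So $\ell=O(1)$. Let $\eta\to0$. \eop

\bigskip

The pictures need not be the same at every scale. Think of a word as a book, whose $k$th page is read at magnification $\lambda^k$.

\begin{theorem}
Let $\mathcal A\subset A(K)$ be finite, let $\eps>0$, and let $0<\alpha<\beta<1$. For every sufficiently large $\lambda$, almost all $\tau$ have the following property. For {\em every} word $(g_k)_{a<k\le b}$ with letters in $\mathcal A$, there is $t\in[\tau,\tau+1]$ such that $\zeta$ shows $g_k$ at $(t,k)$ for all $a<k\le b$.
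\end{theorem}

\noindent{\bf Proof}\\
\indent Take $\gamma=\gamma_0$ and $\eta=\eps/4$. Then $\nu=e^{-\gamma L/10}$ does not depend on $\lambda$, while $n\le L/\log\lambda$. By Lemmas 1 and 6, we can fix $\lambda$ so large that, for all large $T$ and all words $w$,
\[
(\#\mathcal A)^n\le\nu^{-1/2},\qquad Q=Q_w(\eps/2)\ge\nu .
\]
Lemmas 4 and 6 give $\E\chi_w(h)\ll Q$. Hence $I_w(\rho)\ll\rho Q\ll\nu Q^2$. By (\ref{var}) and Chebyshev's inequality,
\[
\Pp\bigl(|Z_w-Q\mu|\ge Q/(2L^2)\bigr)\ll L^6\nu .
\]
The sum of these probabilities over all words is $O(L^6\nu^{1/2})=o(1)$. The bound $\mu\ge L^{-2}$ of Lemma 5 and the identity (\ref{dec}) do not involve the word. So, for almost all $\tau$, we have $Z_w>0$ for every $w$ at once, and (\ref{dec}) supplies the required points. \eop

These books have $(\beta-\alpha+o(1))\log\log T/\log\lambda$ pages, and $\beta-\alpha$ can be as close to $1$ as we please. If one letter satisfies the hypothesis of Theorem 2, then no constant greater than $1$ is possible.

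\noindent{\bf Example}\\
\indent Let $K$ be the disc $|z-1|\le1/2$. Choose $A,s_0\in\mathbb C$ so that $\zeta(Az+s_0)$ has no zero or pole on $K$, and let $g$ be a logarithm of this function. This is one of Woon's rescaled and rotated pieces of $\zeta$. For large $\lambda$, almost every unit interval contains a point about which this piece recurs $(1-o(1))\log\log T/\log\lambda$ times in succession.

For a text, take $K=\{1\}$, $\mathcal A=\{-1,1\}$ and $\eps=1/2$. For large $\lambda$, as $t$ runs over almost any unit interval, the signs of $\log|\zeta(\frac12+\lambda^{-k}+it)|$ for $a<k\le b$ spell out every binary string of length $b-a$.

\end{document}
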